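\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ph}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CAT}{\mathbf{Cat}}
\newcommand{\VLIP}{\mathbf{VL}_{\mathbf{IP}}}
\newcommand{\NLIP}{\mathbf{NL}_{\mathbf{IP}}}
\newcommand{\NLAIP}{\mathbf{NL}_{\mathbf{AIP}}}
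\newcommand{\BLIP}{\mathbf{BL}_{\mathbf{IP}}}
\newcommand{\BLAIP}{\mathbf{BL}_{\mathbf{AIP}}}
\newcommand{\BLIPLH}{\mathbf{BL}_{\mathbf{IPLH}}}
\newcommand{\sys}{\bigl((E_i),(\ph_{ji})_{j\geq i}\bigr)}

\begin{document}

\title[Existence of direct limits]{Existence of direct limits in categories of vector lattices and (almost) interval preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46M40; Secondary 46A40, 46B42}
\keywords{Banach lattice, direct limit, (almost) interval preserving map, order continuous part}

\begin{abstract}
Ding and de Jeu left open whether direct limits always exist in six categories of vector lattices, normed lattices, and Banach lattices with (almost) interval preserving morphisms. We show that the answer is negative in all six. In each of them, we give a necessary and sufficient condition for a direct system to have a direct limit, and identify that limit.

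For Banach lattices and almost interval preserving contractions, the condition is the norm convergence of certain decreasing nets. It holds whenever the order continuous parts of the lattices have codimension at most one. This is optimal: every other Banach lattice is the first term of a system with surjective connecting maps and no direct limit. For the two interval preserving categories of Banach lattices, the optimal class consists of the order continuous Banach lattices.
\end{abstract}

\maketitle

\section{Introduction and overview}

\noindent Direct limits of vector lattices were constructed by Filter \cite{Fil} for lattice homomorphisms, and by Van Amstel and Van der Walt \cite{AW} for interval preserving lattice homomorphisms. In \cite{DJ}, Ding and de Jeu study thirteen categories of vector lattices, normed lattices, and Banach lattices. They prove that direct limits always exist in seven of these, in each of which the morphisms are lattice homomorphisms. For the other six, they state the existence of direct limits as an open question \cite[Section~5]{DJ}. This question also limits their results on order continuity. For a system of order continuous Banach lattices and almost interval preserving contractions, they show that the direct limit is order continuous \emph{if it exists}, and they obtain its existence when the connecting maps are lattice homomorphisms \cite[Theorems~6.3 and~6.4]{DJ}. We know of no later work that settles any of the six cases.

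In the present paper, we answer all six questions in the negative and determine which systems do have a direct limit. For the three categories of Banach lattices among the six, we also find the largest class of objects, closed under surjective morphisms, for which existence is automatic. In particular, the existence hypothesis in \cite[Theorem~6.3]{DJ} can be omitted.

\smallskip

\noindent The sections are arranged as follows.

Section~\ref{sec:prelim} introduces the six categories and states the known results that we use.

In Section~\ref{sec:nets}, we attach to each element $x$ of a lattice $E_i$ in the system the decreasing net $(\ph_j\abs{\ph_{ji}x})_{j\geq i}$ in the Banach space limit $L$. When these nets converge, their limits define a modulus that makes $L$ a Banach lattice. The main point is a converse: testing the universal property against the single object $\RR$ already forces the nets to converge. Recovering an operation in the limit from connecting maps that do not preserve it is a familiar idea for $\mathrm C^*$-algebras; see Blackadar and Kirchberg \cite{BK} and Courtney \cite{Cou}.

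Section~\ref{sec:criteria} contains the six existence criteria. In three of the categories, a direct limit must be the underlying normed space or Banach space limit, and the criterion is explicit (Theorem~\ref{thm:main}). In the other three, the direct limit is a quotient or an enlargement of the underlying limit. The criteria there are less explicit, since they quantify over quotients or maps.

In Section~\ref{sec:examples}, we show that the system in \cite[Examples~5.7 and~5.8]{DJ}, which is left undecided there, has no direct limit in any of five categories. Three further examples show that the quotients and enlargements just mentioned can be proper.

Section~\ref{sec:oc} characterises the systems that have an order continuous direct limit, and establishes the optimal classes (Corollary~\ref{cor:optimal}). It also supplies the counterexample in the sixth category. We do not determine the optimal classes in the three categories whose objects need not be complete.

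\section{Preliminaries}\label{sec:prelim}

\noindent We follow the conventions of \cite{DJ}. Scalars are real, contractions are linear, and vector lattices may be non-Archimedean. We write $\widehat E$ for the completion of a normed space $E$, and $\Lat(A)$ for the vector sublattice generated by a set $A$.

A positive linear map $S\colon E\to F$ between vector lattices is \emph{interval preserving} if $S[0,x]=[0,Sx]$ for all $x\in E^+$. When $F$ is a normed lattice, it is \emph{almost interval preserving} if $S[0,x]$ is dense in $[0,Sx]$ for all $x\in E^+$. Positive functionals are interval preserving. A continuous almost interval preserving map is interval preserving when the order intervals in its domain are weakly compact. The six categories are these.

\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
&\textsc{Objects}&\textsc{Morphisms}\\ \hline\hline
$\VLIP$&Vector lattices&Interval preserving linear maps\\ \hline
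$\NLIP$&Normed lattices&Interval preserving contractions\\ \hline
$\NLAIP$&Normed lattices&Almost interval preserving contractions\\ \hline
$\BLIP$&Banach lattices&Interval preserving contractions\\ \hline
$\BLAIP$&Banach lattices&Almost interval preserving contractions\\ \hline
$\BLIPLH$&Banach lattices&The lattice homomorphisms in $\BLIP$\\ \hline
\end{tabular}
\end{center}

The last five are subcategories of $\NLAIP$. The next facts are from \cite[Section~3]{DJ}; parts (3) and (4) are contained in its Propositions~3.7 and~3.18. We use (1) and (2) without further mention.

\begin{proposition}\label{prop:known}\quad
\begin{enumerate}
\item Interval preserving maps are stable under composition, and under replacing the codomain with a vector sublattice that contains the range. So are continuous almost interval preserving maps.
\item The range of an interval preserving map is an ideal. A lattice homomorphism is interval preserving precisely when its range is an ideal. If its codomain is a normed lattice, it is almost interval preserving precisely when the closure of its range is an ideal.
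\item Let $S_i\colon E_i\to E$ be interval preserving maps whose ranges form an increasing net with union $E$. A linear map $T$ from $E$ into a vector lattice is interval preserving when all $TS_i$ are.
\item Let $S_i\colon E_i\to E$ be almost interval preserving maps into a normed lattice whose ranges form an increasing net with dense union. A continuous linear map $T$ from $E$ into a normed lattice is almost interval preserving when all $TS_i$ are.
\end{enumerate}
\end{proposition}

A \emph{direct system} $\sys$ is indexed by a non-empty directed set, and has morphisms $\ph_{ji}\colon E_i\to E_j$ with $\ph_{ii}=\mathrm{id}$ and $\ph_{kj}\ph_{ji}=\ph_{ki}$. A \emph{compatible system} $(F,(\theta_i))$ has morphisms $\theta_i\colon E_i\to F$ with $\theta_j\ph_{ji}=\theta_i$. It is a \emph{direct limit} when every compatible system factors through it by a unique morphism.

For a direct system in $\NLAIP$, we let $(L_0,(\ph_i))$ denote its direct limit in the category of normed spaces and contractions, and we set $L\coloneqq\widehat{L_0}$; see \cite[Section~4]{DJ}. Thus $L_0=\bigcup_i\ph_i(E_i)$ and
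\begin{equation}\label{eq:norm}
\norm{\ph_ix}=\lim_j\norm{\ph_{ji}x}=\inf_{j\geq i}\norm{\ph_{ji}x}\qquad(x\in E_i).
\end{equation}
Compatible contractions $\theta_i\colon E_i\to F$ \emph{induce} a unique contraction $T\colon L\to\widehat F$ with $T\ph_i=\theta_i$. When the $E_i$ are complete, $(L,(\ph_i))$ is the direct limit in the category of Banach spaces and contractions.

We shall use Dodds' theorem \cite[Theorem~5.57]{AB}: a bounded operator from a Banach lattice into a Banach space maps order intervals to relatively weakly compact sets if and only if it maps order bounded disjoint sequences to null sequences. The \emph{order continuous part} of a Banach lattice $E$ is the closed ideal
\[
E^a=\{x\in E:[0,\abs x]\text{ is weakly compact}\},
\]
and $E$ is order continuous if and only if $E=E^a$; see \cite[Section~2.4]{MN}. Dodds' theorem, applied to the inclusion of a principal ideal with its order unit norm, shows that $x\in E^a$ if and only if every disjoint sequence in $[0,\abs x]$ is a null sequence. An almost interval preserving map $S\colon E\to F$ between Banach lattices maps $E^a$ into $F^a$, because $[0,\abs{Sx}]\subseteq\overline{S[0,\abs x]}$.

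\section{Modulus nets and interval preserving maps}\label{sec:nets}

\noindent Throughout this section, $\sys$ is a direct system in $\NLAIP$. We let $L^+$ be the closure of the wedge $\bigcup_i\ph_i(E_i^+)$ in $L$, and preorder $L$ by it. The corresponding inequalities in the $E_j$, together with \eqref{eq:norm}, give
\begin{equation}\label{eq:monotone}
\norm{p-q}\leq\norm{p+q}\quad\text{and}\quad\norm p\leq\norm{p+q}\qquad(p,q\in L^+).
\end{equation}
In particular, $L^+$ is a cone. The \emph{modulus net} of $x\in E_i$ is
\[
m_j(x)\coloneqq\ph_j\abs{\ph_{ji}x}\qquad(j\geq i).
\]
It consists of upper bounds of $\pm\ph_ix$. It is decreasing, since $\abs{\ph_{ki}x}\leq\ph_{kj}\abs{\ph_{ji}x}$ for $k\geq j\geq i$. Convergence will always mean norm convergence.

\begin{proposition}\label{prop:construction}
Suppose that all modulus nets converge in $L$. Then $L$ is a Banach lattice with positive cone $L^+$, we have $\abs{\ph_ix}=\lim_jm_j(x)$ for $x\in E_i$, and the $\ph_i\colon E_i\to L$ are almost interval preserving.
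\end{proposition}

\begin{proof}
For $x\in E_i$, $x'\in E_{i'}$, and $j\geq i,i'$, we have
\[
\norm{m_j(x)-m_j(x')}\leq\norm{\ph_{ji}x-\ph_{ji'}x'},
\]
and the right hand side tends to $\norm{\ph_ix-\ph_{i'}x'}$. Hence $M(\ph_ix)\coloneqq\lim_jm_j(x)$ is well defined on $L_0$, and extends to a $1$-Lipschitz map $M\colon L\to L$ with $M(0)=0$. As $L^+$ is closed, $M(y)\geq\pm y$ for all $y\in L$.

For $a,b\in E_i^+$, we have $m_j(a-b)\leq\ph_i(a+b)$. By continuity, $M(p-q)\leq p+q$ for all $p,q\in L^+$. If $z\geq\pm y$, then the choice $p=(z+y)/2$ and $q=(z-y)/2$ gives $M(y)\leq z$ and, by \eqref{eq:monotone}, also $\norm y\leq\norm z$. Thus $L$ is a vector lattice with modulus $M$. Moreover, $M(y)\leq M(y')$ implies that $\norm y\leq\norm{M(y')}\leq\norm{y'}$, so that $L$ is a Banach lattice.

Take $x\in E_i^+$, $y\in[0,\ph_ix]$, and $\veps>0$. There are $j\geq i$ and $a,b\in E_j^+$ such that $\norm{\ph_ja-y}<\veps$ and $\norm{\ph_jb-(\ph_ix-y)}<\veps$. By \eqref{eq:norm}, after increasing $j$ and replacing $a$ and $b$ with their images, we may suppose that $\norm{a+b-\ph_{ji}x}<2\veps$. Then
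\[
\norm{a-a\wedge\ph_{ji}x}=\norm{(a-\ph_{ji}x)^+}\leq\norm{(a+b-\ph_{ji}x)^+}<2\veps.
\]
Choose $z\in[0,x]$ with $\norm{\ph_{ji}z-a\wedge\ph_{ji}x}<\veps$. Then $\norm{\ph_iz-y}<4\veps$.
\end{proof}

For the converse, we need a supply of positive functionals.

\begin{lemma}\label{lem:functionals}
For every $y\in L_0$, there exists a contraction $f\colon L\to\RR$ such that all $f\ph_k$ are positive and $\abs{f(y)}\geq\norm y/2$.
\end{lemma}

\begin{proof}
Write $y=\ph_ix$. For $j\geq i$, the positive or the negative part of a norming functional for $\ph_{ji}x$ is a positive contraction $g_j\colon E_j\to\RR$ with $\abs{g_j(\ph_{ji}x)}\geq\norm y/2$. Take an ultrafilter $\mathcal U$ on the index set that contains all sets $\{j:j\geq k\}$. The maps $z\mapsto\lim_{j\to\mathcal U}g_j(\ph_{jk}z)$ are compatible positive contractions from the $E_k$ into $\RR$. They induce the required $f$.
\end{proof}

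\begin{proposition}\label{prop:necessity}
Let $\CAT$ be one of $\NLIP$, $\NLAIP$, $\BLIP$, and $\BLAIP$. Suppose that the system lies in $\CAT$ and has a direct limit $(E,(\theta_i))$ there. Then all modulus nets converge in $L$, and the induced contraction $T\colon L\to\widehat E$ is an injective lattice homomorphism.
\end{proposition}

\begin{proof}
For $f$ as in Lemma~\ref{lem:functionals}, $(\RR,(f\ph_i))$ is a compatible system in $\CAT$. Hence $f=gT$ on $L_0$ for a contraction $g\colon E\to\RR$. It follows that
\begin{equation}\label{eq:below}
\norm y\leq2\norm{Ty}\qquad(y\in L).
\end{equation}

Take $x\in E_i$ and $\veps>0$. Since $0\leq(\theta_ix)^\pm\leq\theta_i(x^\pm)$, there are $a,b\in E_i^+$ with $\norm{\theta_ia-(\theta_ix)^+}<\veps$ and $\norm{\theta_ib-(\theta_ix)^-}<\veps$. Set $r\coloneqq x-a+b$, so that $\norm{\theta_ir}<2\veps$. By \eqref{eq:below} and \eqref{eq:norm}, $\norm{\ph_{ji}r}<4\veps$ for all sufficiently large $j$. From $\abs{\ph_{ji}x}\leq\ph_{ji}(a+b)+\abs{\ph_{ji}r}$ we obtain
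\[
0\leq\theta_j\abs{\ph_{ji}x}-\abs{\theta_ix}\leq\bigl(\theta_i(a+b)-\abs{\theta_ix}\bigr)+\theta_j\abs{\ph_{ji}r}.
\]
For these $j$, the right hand side has norm less than $6\veps$. Therefore $Tm_j(x)\to\abs{\theta_ix}$, and \eqref{eq:below} shows that $(m_j(x))$ is a Cauchy net. Proposition~\ref{prop:construction} now applies and gives $T\abs{\ph_ix}=\abs{T\ph_ix}$. By continuity, $T$ is a lattice homomorphism.
\end{proof}

Our sufficient condition for convergence is an instance of the usual argument for Dini's theorem.

\begin{lemma}\label{lem:dini}
Let $x\in E_i$. If at least one of $\ph_i[0,x^+]$ and $\ph_i[0,x^-]$ is relatively weakly compact in $L$, then the modulus net of $x$ converges.
\end{lemma}

\begin{proof}
By symmetry, we may suppose that $K\coloneqq\overline{\ph_i[0,x^-]}$ is weakly compact. We have $m_j(x)=\ph_ix+2y_j$, where $y_j\coloneqq\ph_j\bigl((\ph_{ji}x)^-\bigr)$ is decreasing. Since $0\leq(\ph_{ji}x)^-\leq\ph_{ji}(x^-)$ and $\ph_{ji}$ is almost interval preserving, $y_j\in K$. Let $y$ be a weak cluster point of $(y_j)$. As $L^+$ is weakly closed, $y\leq y_j$ for all $j$. Given $\veps>0$, Mazur's theorem provides a convex combination $c$ of the $y_j$ with $\norm{c-y}<\veps$. For all sufficiently large $j$, we have $0\leq y_j-y\leq c-y$, and so $\norm{y_j-y}<\veps$ by \eqref{eq:monotone}.
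\end{proof}

The last result of this section allows us to pass to a completion without losing the interval preserving property.

\begin{lemma}\label{lem:dense}
Let $T\colon E\to F$ be a continuous linear map from a Banach lattice into a normed lattice. If the restriction of $T$ to a dense ideal $J$ is interval preserving, then so is $T$.
\end{lemma}

\begin{proof}
By continuity, $T$ is positive. Take $x\in E^+$ and $y\in[0,Tx]$. Choose $x_n\in J$ with $\norm{x-x_n}\leq2^{-n}$, and set $s_0\coloneqq0$ and $s_n\coloneqq x\wedge(\abs{x_1}\vee\dots\vee\abs{x_n})$. Then $(s_n)$ increases in $J$, and $\norm{x-s_n}\leq2^{-n}$ for $n\geq1$. Since
\[
0\leq y\wedge Ts_n-y\wedge Ts_{n-1}\leq T(s_n-s_{n-1}),
\]
the middle term equals $Tz_n$ for some $z_n\in[0,s_n-s_{n-1}]$. The series $\sum_nz_n$ converges absolutely to an element $z$ of $[0,x]$, and $Tz=\lim_ny\wedge Ts_n=y$.
\end{proof}

\section{Direct limits: necessary and sufficient conditions}\label{sec:criteria}

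\noindent We start with the three categories in which a direct limit is necessarily the underlying one, and then treat the other three.

\subsection{Direct limits that coincide with the underlying limit}

\begin{theorem}\label{thm:main}\quad
\begin{enumerate}
\item A direct system in $\BLAIP$ has a direct limit in $\BLAIP$ if and only if all modulus nets converge in $L$.
\item A direct system in $\BLIP$ has a direct limit in $\BLIP$ if and only if all modulus nets converge in $L$ and all sets $\ph_i[0,x]$ with $x\in E_i^+$ are closed in $L$.
\item A direct system in $\NLIP$ has a direct limit in $\NLIP$ if and only if all modulus nets converge in $L_0$ and all sets $\ph_i[0,x]$ with $x\in E_i^+$ are closed in $L_0$.
\end{enumerate}
The direct limit is then $(L,(\ph_i))$ in \textup{(1)} and \textup{(2)}, and $(L_0,(\ph_i))$ in \textup{(3)}, with $\abs{\ph_ix}=\lim_jm_j(x)$.
\end{theorem}

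\begin{proof}
We prove that the conditions are necessary. Let $(E,(\theta_i))$ be a direct limit. By Proposition~\ref{prop:necessity}, the modulus nets converge in $L$, and the induced map $T$ is an injective lattice homomorphism. This settles (1). In (2) and (3), $T$ maps $\ph_i[0,x]$ onto the closed subset $[0,\theta_ix]$ of $E$. Hence $\ph_i[0,x]$ is the inverse image of this set under $T\colon L\to E$ or $T\colon L_0\to E$, respectively, and is closed as asserted. Finally, take $x\in E_i$ in (3). As $\theta_i(E_i)$ is an ideal, $\abs{\theta_ix}=\theta_iz$ for some $z\in E_i$. Thus $\lim_jm_j(x)=\abs{\ph_ix}=\ph_iz\in L_0$.

We prove that the conditions are sufficient. By Proposition~\ref{prop:construction}, $L$ is a Banach lattice and the $\ph_i$ are almost interval preserving. In (3), $L_0$ is a vector sublattice of $L$. In (2) and (3), the closedness assumption makes the $\ph_i$ interval preserving as maps into $L$ and $L_0$, respectively. Hence the proposed limit is a compatible system in the category concerned.

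Let $(F,(\theta_i))$ be another one. The only possible factoring morphism is the induced contraction $T$, restricted to $L_0$ in (3). In (1), it is almost interval preserving by Proposition~\ref{prop:known}(4). In (2) and (3), $T\colon L_0\to F$ is interval preserving by Proposition~\ref{prop:known}(3). In (2), $L_0$ is a dense ideal in $L$, so that Lemma~\ref{lem:dense} completes the proof.
\end{proof}

\subsection{Direct limits that may differ from the underlying limit}

\begin{theorem}\label{thm:NLAIP}
A direct system in $\NLAIP$ has a direct limit in $\NLAIP$ if and only if all modulus nets converge in $L$ and
\begin{equation}\label{eq:lat}
S(\Lat(L_0))\subseteq\Lat(S(L_0))
\end{equation}
for every almost interval preserving contraction $S$ from $L$ into a Banach lattice. The direct limit is then $(\Lat(L_0),(\ph_i))$. In particular, it exists when all modulus nets converge in $L_0$.
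\end{theorem}

\begin{proof}
Suppose that $(E,(\theta_i))$ is a direct limit. By Proposition~\ref{prop:necessity}, the modulus nets converge and the induced map $T$ is a lattice homomorphism, so that $T(\Lat(L_0))\subseteq E$. For $S$ as in the statement, $(\Lat(S(L_0)),(S\ph_i))$ is a compatible system in $\NLAIP$. Its factoring morphism $\chi$ satisfies $\chi T=S$ on $L_0$, and then on $\Lat(L_0)$ by continuity. This gives \eqref{eq:lat}.

Suppose, conversely, that the conditions hold. By Proposition~\ref{prop:construction}, $(\Lat(L_0),(\ph_i))$ is a compatible system in $\NLAIP$. For any other, $(F,(\theta_i))$, the induced map $T\colon L\to\widehat F$ is almost interval preserving by Proposition~\ref{prop:known}(4). It maps $\Lat(L_0)$ into $F$ by \eqref{eq:lat}. The restriction $T\colon\Lat(L_0)\to F$ is a morphism by Proposition~\ref{prop:known}(4) again, and it is the unique factoring morphism by density.

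When the modulus nets converge in $L_0$, we have $\Lat(L_0)=L_0$, and \eqref{eq:lat} is trivial.
\end{proof}

For a direct system in $\BLIPLH$, the modulus nets are constant. Hence $L$ is a Banach lattice and the $\ph_i$ are lattice homomorphisms. We call a closed ideal $J$ in $L$, with quotient map $q_J$, \emph{admissible} if every $q_J\ph_i(E_i)$ is an ideal in $L/J$. Equivalently, $(L/J,(q_J\ph_i))$ is a compatible system in $\BLIPLH$.

\begin{theorem}\label{thm:BLIPLH}
A direct system in $\BLIPLH$ has a direct limit in $\BLIPLH$ if and only if there is a smallest admissible ideal $J$. The direct limit is then $(L/J,(q_J\ph_i))$.
\end{theorem}

\begin{proof}
Let $(F,(\theta_i))$ be a compatible system in $\BLIPLH$. The induced map $T$ is a lattice homomorphism. Its kernel is admissible, because $q_{\ker T}\ph_i(E_i)$ is the inverse image of the ideal $\theta_i(E_i)$ under the injective lattice homomorphism $L/\ker T\to F$.

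If $(F,(\theta_i))$ is a direct limit, then $q_J$ factors through $T$ for every admissible $J$. Hence $\ker T$ is the smallest admissible ideal.

If, conversely, $J$ is the smallest admissible ideal, then every such $T$ equals $\chi q_J$ for a contractive lattice homomorphism $\chi\colon L/J\to F$. By Proposition~\ref{prop:known}(3), $\chi$ is interval preserving on the dense ideal $q_J(L_0)$. By Lemma~\ref{lem:dense}, it is a morphism. Uniqueness follows from density.
\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:BLIPLH} show that the images of the $E_i$ have dense union in every direct limit in $\BLIP$ or $\BLIPLH$. These are the two cases left out of the structure result in \cite[Proposition~5.1 and Remark~5.2]{DJ}.
\end{remark}

For a direct system in $\VLIP$, let $(V,(\ph_i))$ be its direct limit in the category of vector spaces. Thus $V=\bigcup_i\ph_i(E_i)$, and $\ph_ix=0$ if and only if $\ph_{ji}x=0$ for some $j$. We call a linear subspace $N$ of $V$ \emph{admissible} if $V/N$ has a vector lattice ordering for which all $q_N\ph_i$ are interval preserving. Such an ordering is unique, since its cone must be $\bigcup_iq_N\ph_i(E_i^+)$.

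\begin{theorem}\label{thm:VLIP}
A direct system in $\VLIP$ has a direct limit in $\VLIP$ if and only if there is a smallest admissible subspace $N$. The direct limit is then $(V/N,(q_N\ph_i))$.

The subspace $\{0\}$ is admissible if and only if all nets $(\ph_j\abs{\ph_{ji}x})_{j\geq i}$ in $V$ are eventually constant. This condition is therefore sufficient for existence. It is also necessary when $V$ is separated by the linear functionals $f$ for which all $f\ph_i$ are positive.
\end{theorem}

\begin{proof}
A compatible system $(F,(\theta_i))$ in $\VLIP$ induces a linear map $T\colon V\to F$ whose range is an ideal. Hence $\ker T$ is admissible. If $(F,(\theta_i))$ is a direct limit, then $q_N$ factors through $T$ for each admissible $N$, so that $\ker T$ is the smallest admissible subspace. Conversely, if $N$ is the smallest one, then every such $T$ factors uniquely through $q_N$. The factoring map is interval preserving by Proposition~\ref{prop:known}(3).

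Suppose that $\{0\}$ is admissible, and take $x\in E_i$. There are $a,b\in E_i^+$ with $\ph_ia=(\ph_ix)^+$ and $\ph_ib=(\ph_ix)^-$. For large $j$, we have $\ph_{ji}x=\ph_{ji}(a-b)$, and then
\[
\abs{\ph_ix}\leq\ph_j\abs{\ph_{ji}x}\leq\ph_i(a+b)=\abs{\ph_ix}.
\]

Suppose, conversely, that the nets are eventually constant. Order $V$ by the cone $\bigcup_i\ph_i(E_i^+)$, so that an inequality holds in $V$ precisely when it eventually holds for representatives. If $\ph_kz\geq\pm\ph_ix$, then $\ph_{jk}z\geq\abs{\ph_{ji}x}$ for large $j$. Thus the eventual value of the net is the supremum of $\pm\ph_ix$, and $V$ is a vector lattice. If $x\in E_i^+$ and $0\leq y\leq\ph_ix$, then $y=\ph_ja$ for some $j\geq i$ and some $a\in[0,\ph_{ji}x]=\ph_{ji}[0,x]$. Hence $\ph_i$ is interval preserving.

The last assertion holds because the kernels of these functionals are admissible.
\end{proof}

\section{Direct limits: examples}\label{sec:examples}

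\noindent The first system is that of \cite[Examples~5.7 and~5.8]{DJ}. There, the element $x$ below is used to show that the standard constructions fail. We show that no direct limit exists.

\begin{example}\label{ex:none}
For $i\in\NN=\{1,2,\dots\}$, let $E_i=\ell^\infty$, and let $\ph_{i+1,i}$ replace the two coordinates in positions $i$ and $i+1$ with a single one, their average. These maps are surjective interval preserving contractions, and $\ph_{j1}$ averages each of the first $j-1$ pairs of coordinates. Set $x\coloneqq(1,-1,1,-1,\dots)\in E_1$. Then $\abs{\ph_{j1}x}$ is the indicator function of $\{j,j+1,\dots\}$, which is left unchanged by $\ph_{kj}$ for all $k\geq j$. By \eqref{eq:norm}, $\norm{m_j(x)-m_{j+1}(x)}=1$ for all $j$. By Proposition~\ref{prop:necessity}, there is no direct limit in $\NLIP$, $\NLAIP$, $\BLIP$, or $\BLAIP$.

Suppose that $(E,(\theta_i))$ is a direct limit in $\VLIP$. Take a free ultrafilter $\mathcal U$ on $\NN$, and consider the positive functionals
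\[
a_n(y)\coloneqq y(2n-1)+y(2n),\qquad b(y)\coloneqq\lim_{n\to\mathcal U}y(2n-1)
\]
on $E_1$. They vanish on every $\ker\ph_{j1}$, and $\ph_{j1}(E_1^+)=E_j^+$. Hence each is the first member of a compatible family of positive functionals, and is therefore the composition of $\theta_1$ with a positive functional on $E$.

Since $\theta_1$ is interval preserving, $\abs{\theta_1x}=\theta_1z$ for some $z\geq0$. The indicator function $w_n$ of $\{2n+1,2n+2,\dots\}$ satisfies $\ph_{n+1,1}w_n=\abs{\ph_{n+1,1}x}$, so that $\theta_1z\leq\theta_1w_n$. Thus $a_n(z)\leq a_n(w_n)=0$ for all $n$. Hence $z=0$ and $\theta_1x=0$, which contradicts $b(x)=1$.
\end{example}

The next three examples show that Theorem~\ref{thm:main} covers exactly those of the six categories in which a direct limit must be the underlying one.

\begin{example}
Let $E_i$ be $\mathrm C[0,1]$ with the norm $\max(\norm f_{\mathrm L^1},\norm f_\infty/i)$ for $i\in\NN$. With the identity maps, this is a direct system in $\BLIPLH$, and $L=\mathrm L^1[0,1]$. A quotient of $L$ by a closed ideal is a space $\mathrm L^1(A)$ with $A\subseteq[0,1]$ measurable. If the ideal is admissible, then restriction maps $\mathrm C[0,1]$ onto $\mathrm L^\infty(A)$. The latter space is then separable, so that $A$ is a null set. By Theorem~\ref{thm:BLIPLH}, the direct limit in $\BLIPLH$ exists and is $\{0\}$.
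\end{example}

\begin{example}
Let $\mathbb T$ be the unit circle with its normalised measure, and define $P\colon\mathrm C(\mathbb T)\to\mathrm C(\mathbb T)$ by $(Pf)(z)\coloneqq\frac12\sum_{w^2=z}f(w)$. For $f\geq0$ and $0\leq g\leq Pf$, set $h(w)\coloneqq f(w)g(w^2)/(Pf)(w^2)$, read as zero where the denominator vanishes. Since $0\leq h\leq f$ and $f$ vanishes at such points, $h$ is continuous. As $Ph=g$, the map $P$ is interval preserving. It preserves integrals, and $P^nf\to(\int f)\mathbf 1$ uniformly.

Take $E_i=\mathrm C(\mathbb T)$ and $\ph_{ji}=P^{j-i}$, and let $(F,(\theta_i))$ be a compatible system in $\VLIP$. Then $e\coloneqq\theta_i\mathbf 1$ does not depend on $i$. Suppose that $\int f=0$. Then $\abs{\theta_if}\leq\veps e$ for all $\veps>0$. Write $\abs{\theta_if}=\theta_ig$ with $g\geq0$. If $g\neq0$, then $P^ng\geq c\mathbf 1$ for some $n$ and $c>0$, so that $ce\leq\abs{\theta_if}\leq ce/2$ and $e=0$. In either case, $\theta_if=0$.

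It follows that $\theta_if=(\int f)e$ for all $f$. By Proposition~\ref{prop:known}(3), the direct limit in $\VLIP$ is $\RR$, with the integral as the map from each $E_i$. This is a proper quotient of $V$: the non-zero function $f(z)=\sum_{n\geq0}2^{-n}\operatorname{Re}z^{2^n}$ has integral zero, but $Pf=f/2$, so that its image in $V$ is non-zero.
\end{example}

\begin{example}
The space $\ell^1$ has continuum many closed infinite dimensional subspaces, and the Hamel dimension of each is the continuum. By transfinite induction, we can choose a vector from each such that these vectors are linearly independent modulo $c_{00}$. Hence there is a linear functional $\lambda$ on $\ell^1$ that vanishes on $c_{00}$, but on no closed infinite dimensional subspace. Set $H\coloneqq\ker\lambda$ and $\Gamma\coloneqq H\cap(\ell^1)^+$. Being discontinuous, $\lambda$ takes all real values on $(\ell^1)^+$. For $y\in H$, choose $p\geq0$ with $\lambda(\abs y+p)=0$. Then $y=(\abs y+p)-(\abs y+p-y)$, so that $H=\Gamma-\Gamma$.

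Let $\Omega_n$ be the disjoint union of $\{1,\dots,n\}$ and $\Gamma\times\{n+1,n+2,\dots\}$. For $\gamma\in\Gamma$, let $\gamma_n\in\ell^1(\Omega_n)$ equal $\gamma(k)$ at $(\gamma,k)$ and zero elsewhere. These functions are positive and pairwise disjoint. Together with the finitely supported functions, they therefore span a vector sublattice $E_n$ of $\ell^1(\Omega_n)$. Let $\ph_{n+1,n}$ replace the coordinates in $\Gamma\times\{n+1\}$ with their sum, placed at $n+1$. This contraction is the direct sum of an identity map and a positive functional, so it is interval preserving.

Let $\ph_n\colon E_n\to\ell^1$ perform this summation over $\Gamma\times\{k\}$ for all $k>n$. Its range is $H$. For $y\in E_n$, the norm of the restriction of $y$ to $\Gamma\times\{k+1,k+2,\dots\}$ tends to zero. Hence $\norm{\ph_{kn}y}\to\norm{\ph_ny}$ and $\ph_k\abs{\ph_{kn}y}\to\abs{\ph_ny}$. Thus $L_0=H$, the modulus nets converge in $L$, and $L=\ell^1$ as a Banach lattice.

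We claim that $S(\ell^1)\subseteq\Lat(S(H))$ for each almost interval preserving contraction $S$ from $\ell^1$ into a Banach lattice $F$. Such a map is interval preserving, so that $W\coloneqq S(\ell^1)$ is an ideal. If the claim fails, then $S(H)$ is a dense vector sublattice of codimension one in $W$. It is then the kernel of a functional $\mu$ on $W$ with $\mu S=\lambda$. The Archimedean vector lattice $W$ is infinite dimensional, and so contains an infinite disjoint sequence of non-zero elements. Split this into three infinite parts, which generate pairwise disjoint closed ideals $B_1,B_2,B_3$ in $F$. As $\lambda$ does not vanish on $S^{-1}(B_r)$, there is a positive $w_r\in B_r\cap W$ with $\abs{\mu(w_r)}=1$. Two of these values agree, say $\mu(w_1)=\mu(w_2)$. Then $w_1-w_2\in\ker\mu$, whereas $\abs{w_1-w_2}=w_1+w_2\notin\ker\mu$. This contradiction proves the claim.

Taking $S=\mathrm{id}$ gives $\Lat(H)=\ell^1$. By Theorem~\ref{thm:NLAIP}, the direct limit in $\NLAIP$ exists and equals $\ell^1$, which is strictly larger than $L_0$.
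\end{example}

\section{Direct limits and order continuous parts}\label{sec:oc}

\noindent We now ask which properties of the Banach lattices in a system guarantee that a direct limit exists. Our first result replaces both hypotheses of \cite[Theorem~6.3]{DJ} with one necessary and sufficient condition.

\begin{theorem}\label{thm:oc}
For a direct system $\sys$ in $\BLAIP$, the following are equivalent:
\begin{enumerate}
\item the system has a direct limit in $\BLAIP$, and this limit is order continuous;
\item $\lim_n\lim_j\norm{\ph_{ji}x_n}=0$ for every $i$ and every order bounded disjoint sequence $(x_n)$ in $E_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:norm} and Dodds' theorem, (2) says that all $\ph_i[0,x]$ with $x\in E_i^+$ are relatively weakly compact in $L$. If (1) holds, then this is so because the direct limit is $L$, by Theorem~\ref{thm:main}.

We prove that (2) implies (1). By Lemma~\ref{lem:dini} and Theorem~\ref{thm:main}, $L$ is a direct limit. For $x\in E_i^+$, the interval $[0,\ph_ix]=\overline{\ph_i[0,x]}$ is weakly compact. Hence the closed ideal $L^a$ contains $L_0$, and equals $L$.
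\end{proof}

\begin{theorem}\label{thm:existence}
Let $\sys$ be a direct system in $\BLAIP$.
\begin{enumerate}
\item If $\dim E_i/E_i^a\leq1$ for all $i$, then $(L,(\ph_i))$ is a direct limit in $\BLAIP$, and $\dim L/L^a\leq1$.
\item If all $E_i$ are order continuous, then so is $L$, and $(L,(\ph_i))$ is a direct limit in $\BLAIP$ and in $\BLIP$. It is also one in $\BLIPLH$ when the $\ph_{ji}$ are lattice homomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1). Take $x\in E_i$. As $E_i/E_i^a$ is totally ordered, one of $x^+$ and $x^-$ lies in $E_i^a$. Lemma~\ref{lem:dini} and Theorem~\ref{thm:main} show that $L$ is a direct limit. Since $\ph_i(E_i^a)\subseteq L^a$, the images of the $E_i$ in $L/L^a$ have dimension at most one. They form an increasing net with dense union, so that $\dim L/L^a\leq1$.

We prove (2). By Theorem~\ref{thm:oc}, $L$ is order continuous. As the order intervals in the $E_i$ are weakly compact, the $\ph_{ji}$ and the $\ph_i$ are interval preserving. Hence Theorem~\ref{thm:main}(2) applies. When the $\ph_{ji}$ are lattice homomorphisms, the ideal $\{0\}$ is admissible, and Theorem~\ref{thm:BLIPLH} applies.
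\end{proof}

Part (1) covers the space $c$ of convergent sequences, for example. The next two results show that neither part extends to any further Banach lattice.

\begin{theorem}\label{thm:sharpAIP}
Let $E$ be a Banach lattice with $\dim E/E^a\geq2$. Then there is a direct system $E=E_0\to E_1\to\cdots$ in $\BLAIP$, with surjective connecting maps, that has no direct limit in $\BLAIP$ or in $\NLAIP$.
\end{theorem}

\begin{proof}
The Banach lattice $E/E^a$ is not totally ordered, so there is an $x\in E$ with $x^+,x^-\notin E^a$. Choose $\delta>0$ and disjoint sequences $(u_n)$ in $[0,x^+]$ and $(v_n)$ in $[0,x^-]$ whose terms all have norm at least $\delta$.

Fix $n$, and take a positive functional $f$ of norm one with $f(u_n)\geq\delta$. The map $y\mapsto\sup_mf(y\wedge mu_n)$ is additive on $E^+$, and extends to a positive functional of norm at most one whose value at $x^+$ is at least $\delta$. A multiple $f_n\geq0$ of this functional satisfies
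\[
\norm{f_n}\leq\tfrac12,\qquad f_n(x^+)=\tfrac\delta2,\qquad f_n(y)=\lim_mf_n(y\wedge mu_n)\quad(y\in E^+).
\]
In particular, $f_n(x^-)=0$. Construct $g_n$ from $v_n$ and $x^-$ in the same way, and set $h_n\coloneqq f_n+g_n$ and $w_n\coloneqq u_n+v_n$. The $w_n$ are pairwise disjoint, $\norm{h_n}\leq1$, and
\begin{equation}\label{eq:h}
h_n(x)=0,\qquad h_n(\abs x)=\delta,\qquad h_n(y)=\lim_mh_n(y\wedge mw_n)\quad(y\in E^+).
\end{equation}
It follows that $h_n(w_n)>0$, and that $h_n(w_k)=0$ for $k\neq n$.

For $n\geq0$, let $J_n$ be the closed ideal generated by $w_1,\dots,w_n$. Let $E_n\coloneqq(E/J_n)\oplus\RR^n$, with the coordinatewise ordering and the maximum norm. Define $Q_n\colon E\to E_n$ by
\[
Q_ny\coloneqq\bigl(y+J_n,h_1(y),\dots,h_n(y)\bigr).
\]
This positive map is surjective, because $Q_nw_1,\dots,Q_nw_n$ span $\{0\}\oplus\RR^n$.

We show that $Q_n$ is almost interval preserving. For $y\in E^+$, an element of $[0,Q_ny]$ has the form
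\[
\zeta=\bigl(z+J_n,t_1h_1(y),\dots,t_nh_n(y)\bigr)
\]
with $z\in[0,y]$ and $t_k\in[0,1]$. Set $w\coloneqq w_1+\dots+w_n$ and
\[
z_m\coloneqq(z-mw)^++\sum_{k=1}^nt_k(y\wedge mw_k).
\]
By disjointness, $0\leq z_m\leq(y-mw)^++y\wedge mw=y$. Since $(z-mw)^+=z-z\wedge mw$, we have $z_m-z\in J_n$, and \eqref{eq:h} gives $h_k(z_m)\to t_kh_k(y)$ for $k\leq n$. Thus $Q_nz_m\to\zeta$, as required.

As $h_{n+1}$ vanishes on $J_n$, the formula
\[
\ph_{n+1,n}(y+J_n,s_1,\dots,s_n)\coloneqq\bigl(y+J_{n+1},s_1,\dots,s_n,h_{n+1}(y)\bigr)
\]
defines a contraction with $\ph_{n+1,n}Q_n=Q_{n+1}$. It is surjective, and it is almost interval preserving by Proposition~\ref{prop:known}(4). In the resulting direct system, $\ph_{n0}=Q_n$. For $k>n$, \eqref{eq:h} shows that
\[
\ph_{kn}\abs{\ph_{n0}x}=\bigl(\abs x+J_k,\underbrace{0,\dots,0}_{n},\underbrace{\delta,\dots,\delta}_{k-n}\bigr).
\]
Therefore $\norm{m_n(x)-m_{n+1}(x)}=\delta$ for all $n$. By Proposition~\ref{prop:necessity}, there is no direct limit in either category.
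\end{proof}

\begin{theorem}\label{thm:sharpIP}
Let $E$ be a Banach lattice that is not order continuous. Then there are equivalent lattice norms $\norm{\cdot}=\norm{\cdot}_1\geq\norm{\cdot}_2\geq\cdots$ on $E$ such that the spaces $(E,\norm{\cdot}_i)$ and the identity maps form a direct system without a direct limit in $\BLIPLH$ or in $\BLIP$.
\end{theorem}

\begin{proof}
Choose $u\in E^+$, $\delta>0$, and a disjoint sequence $(u_n)_{n\geq1}$ in $[0,u]$ with $\norm{u_n}\geq\delta$. Let $J_0$ be the closed ideal generated by all $u_n$. For $n\geq1$, let $J_n$ be the disjoint complement of $u_n$. Set
\[
p_n(y)\coloneqq2^{-n}\dist(y,J_n),\qquad p\coloneqq\sup_{n\geq0}p_n,\qquad\norm y_i\coloneqq\max\bigl(p(y),\norm y/i\bigr).
\]
Since $p$ is a lattice seminorm with $p\leq\norm{\cdot}$, the $\norm{\cdot}_i$ are decreasing equivalent lattice norms, the first of which is $\norm{\cdot}$.

Suppose that $(F,(\theta_i))$ is a direct limit in one of the two categories. The $\theta_i$ are all the same interval preserving map $\theta$, and $\norm{\theta y}\leq\inf_i\norm y_i=p(y)$. For each $n\geq0$, the quotient map onto the Banach lattice $(E/J_n,p_n)$ gives a compatible system in $\BLIPLH$. It factors through $\theta$ by a contraction, so that $p_n(y)\leq\norm{\theta y}$. Hence $\norm{\theta y}=p(y)$ for all $y\in E$.

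Set $s_N\coloneqq u_1+\dots+u_N\in[0,u]$. Since $u_n\in J_k$ for all $k\neq n$, we have $p(u_n)\leq2^{-n}\norm u$. Thus $(\theta s_N)$ converges in $F$ to an element of $[0,\theta u]$. This element equals $\theta z$ for some $z\in[0,u]$, and then $p(z-s_N)\to0$. Now $s_N\in J_0$, and $s_N-u_n\in J_n$ for $N\geq n\geq1$. Consequently, $z\in J_0$, and $z-u_n\in J_n$ for all $n\geq1$.

The second conclusion gives $z=u_n+\abs{z-u_n}\geq u_n$ for all $n$. The first gives an $N$ and an element $w$ of the ideal generated by $s_N$ with $\norm{z-w}<\delta$. But then
\[
u_{N+1}=u_{N+1}\wedge z\leq u_{N+1}\wedge\abs w+\abs{z-w}=\abs{z-w},
\]
which contradicts $\norm{u_{N+1}}\geq\delta$.
\end{proof}

Example~\ref{ex:none} and Theorem~\ref{thm:sharpIP} together answer the questions in \cite[Section~5]{DJ}.

\begin{corollary}
Each of $\VLIP$, $\NLIP$, $\NLAIP$, $\BLIP$, $\BLAIP$, and $\BLIPLH$ contains a direct system over $\NN$, with surjective connecting maps, that has no direct limit in that category.
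\end{corollary}

Finally, Theorems~\ref{thm:existence}, \ref{thm:sharpAIP}, and~\ref{thm:sharpIP} combine to give the optimal classes. Both classes in the conclusion are themselves closed under surjective morphisms, because a morphism $E\to F$ maps $E^a$ into $F^a$.

\begin{corollary}\label{cor:optimal}
Let $\CAT$ be $\BLAIP$, $\BLIP$, or $\BLIPLH$. Let $\mathcal K$ be a class of Banach lattices that contains the codomain of every surjective morphism in $\CAT$ whose domain is in $\mathcal K$. Then all direct systems in $\CAT$ with objects in $\mathcal K$ have a direct limit in $\CAT$ if and only if:
\begin{enumerate}
\item $\dim E/E^a\leq1$ for every $E\in\mathcal K$, when $\CAT=\BLAIP$;
\item every $E\in\mathcal K$ is order continuous, when $\CAT=\BLIP$ or $\CAT=\BLIPLH$.
\end{enumerate}
\end{corollary}

\end{document}
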